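\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage,dsfont}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\un}{\mathds{1}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\hh}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\gal}{\mathcal G}
\newcommand{\kab}{K^{\mathrm{ab}}}
\newcommand{\Bor}{\operatorname{Bor}_c}
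\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ground states of groupoid $C^*$-algebras without \'etale hypotheses, and fabulous states of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe the ground states of the dynamics defined by a continuous real-valued $1$-cocycle on any second countable locally compact Hausdorff groupoid with a Haar system. They are the states of an operator system built from the boundary groupoid of the cocycle, and the same holds for Fell bundles. This removes both \'etale hypotheses from theorems of Laca, Larsen and Neshveyev and of Hossain. We also determine exactly when the operator system is a $C^*$-algebra. For an \'etale groupoid, the ground state space is affinely homeomorphic to the state space of some $C^*$-algebra if and only if the boundary groupoid is \'etale. This fails already for a repulsive lattice gas.

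We then characterize the fabulous states of the Hecke algebra of the orientation preserving affine group of a number field. Every extremal KMS$_\infty$-state is fabulous, and for $0<\beta<\infty$ a fabulous KMS$_\beta$-state exists if and only if $\beta$ is an integer larger than~$1$.
\end{abstract}

\maketitle

\section*{Introduction}

A continuous real-valued $1$-cocycle $c$ on a locally compact groupoid $G$ defines a time evolution $\sigma^c$ on $C^*(G)$, and one would like to read the equilibrium states off the groupoid. Renault \cite[Proposition~II.5.4]{ren1} did this for the states defined by measures on the unit space. Neshveyev \cite{nes} described all KMS-states at finite inverse temperature when $G$ is \'etale. At zero temperature the relevant object is the \emph{boundary set} $Z$, which consists of the units $x$ such that $c\ge0$ on all arrows with source $x$. The reduction $G_Z$ is the \emph{boundary groupoid}. Laca, Larsen and Neshveyev \cite[Theorem~1.4]{LLN} proved that if both $G$ and $G_Z$ are \'etale, then restriction of functions to $G_Z$ identifies the ground states of $C^*(G)$ with the states of $C^*(G_Z)$.

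Several later results have the same form. Thomsen \cite{tho} showed that the ground states of a generalized gauge action on a UHF algebra are the states of an AF algebra. For almost periodic dynamics, Laca, Neshveyev and Yamashita \cite{LNY} obtained the ground states from a $C^*$-algebra that they call the crystal. The boundary groupoid has been used to study stabilizer codes \cite{CHPP}. Recently Hossain \cite[Theorem~4.9]{hos} extended the theorem of \cite{LLN} to Fell bundles, again assuming that $G$ and $G_Z$ are \'etale. For \'etale $G$ the assumption on $G_Z$ is automatic when $c$ is locally constant. In general, however, $G_Z$ has no Haar system, and then there is no algebra $C^*(G_Z)$ with which to state a theorem. The purpose of this paper is to describe the ground states with neither assumption, and to decide when a $C^*$-algebra can still give the answer.

In Section~\ref{sec:ground} we attach an operator system $\E(G_Z)$ to the groupoid $G_Z$, equipped with the restricted measures. It equals $C^*(G_Z)$ when these measures form a Haar system. Our main result, Theorem~\ref{thm:ground}, identifies the ground states of $C^*(G)$ with the states of $\E(G_Z)$ for every $G$ and every $c$. That a ground state lives on $Z$ follows from disintegration, as in \cite{LLN}. For the converse, \cite{LLN} and \cite{hos} induce representations through a $C^*$-correspondence, which is not available here. We extend representations along a Borel retraction instead, a device from the measurable theory of Mackey and Ramsay \cite{ram}. For \'etale $G$ the result says that the ground states are the normalized positive definite measures on $G_Z$, Proposition~\ref{prop:measures}. The version for Fell bundles is Theorem~\ref{thm:fell}. Operator systems defined by open subsets of groupoids appear in \cite{CvS,BFKLTS}; ours come from closed reductions.

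In Section~\ref{sec:algebra} we show that operator systems cannot be avoided. Theorem~\ref{thm:algebra} gives a necessary and sufficient condition, in terms of the restricted measures, for $\E(G_Z)$ to be a $C^*$-algebra. For \'etale $G$ it shows that if $G_Z$ is not \'etale, then the ground state space is not affinely homeomorphic to the state space of any $C^*$-algebra. Example~\ref{ex:gas} exhibits this for a translation invariant interaction on a UHF algebra.

Section~\ref{sec:fabulous} concerns the Hecke algebras that motivated \cite{LLN}. By \cite[Theorem~3.3]{LLN}, the extremal ground states invariant under the dual coaction are fabulous in the sense of Connes and Marcolli \cite{CM}. We characterize all fabulous states, Proposition~\ref{prop:fab}, and deduce that the extremal KMS$_\infty$-states are among them, as they are for the Bost--Connes system \cite{BC}. Theorem~\ref{thm:temp} shows that the inverse temperatures $\beta\in(0,\infty]$ at which a fabulous equilibrium state exists are exactly $2,3,4,\dots$ and $\infty$. This section is independent of the first two.

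As in \cite{LLN,hos}, all groupoids are second countable and Hausdorff. We make no attempt to remove these standing conventions.

\section{Ground states and closed reductions of groupoids}\label{sec:ground}

Let $G$ be a second countable locally compact Hausdorff groupoid with unit space $X$ and Haar system $(\lambda^x)_{x\in X}$. We write $G^x=r^{-1}(x)$ and $G_x=s^{-1}(x)$, and denote by $\lambda_x$ the image of $\lambda^x$ under inversion. Recall that $r$ and $s$ are open and that $\supp\lambda^x=G^x$. \'Etale groupoids are given the counting measures. The full $C^*$-algebra $C^*(G)$ has regular representations $\rho_x$ on $L^2(G_x,\lambda_x)$, where
\begin{equation}\label{eq:regular}
(\rho_x(f)\xi)(g)=\int f(gk^{-1})\xi(k)\,d\lambda_x(k)\quad\text{for } f\in C_c(G).
\end{equation}

For the moment let $Z$ be any closed subset of $X$, and put $H=G_Z=r^{-1}(Z)\cap s^{-1}(Z)$. For $x\in Z$, let $\kappa^x$ and $\kappa_x$ be the restrictions of $\lambda^x$ and $\lambda_x$ to $H$. The system $(\kappa^x)_x$ is left invariant under $H$. It need not be continuous, and some of the measures may be zero. It is, however, upper semicontinuous. Indeed, choose continuous functions $h_n\colon X\to[0,1]$ decreasing to $\un_Z$. Then for $f\ge0$ in $C_c(G)$ and $x\in Z$ we have $\kappa^x(f)=\inf_n\lambda^x(f\cdot(h_n\circ s))$. The space $\Bor(H)$ of bounded Borel functions on $H$ with compact support is a $*$-algebra under
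$$
(f_1*f_2)(g)=\int f_1(h)f_2(h^{-1}g)\,d\kappa^{r(g)}(h),\qquad f^*(g)=\overline{f(g^{-1})}.
$$
Its subspace $C_c(H)$ is in general not a subalgebra.

For a finite Borel measure $\nu$ on $Z$, put $\nu\circ\kappa=\int\kappa^x\,d\nu(x)$. We call $\nu$ \emph{quasi-invariant} if $\nu\circ\kappa$ is equivalent to its image $(\nu\circ\kappa)^{-1}$ under inversion, and then write $D=d(\nu\circ\kappa)/d(\nu\circ\kappa)^{-1}$. A \emph{representation of $H$} consists of a quasi-invariant measure $\nu$, a Borel field $(\hh_x)_{x\in Z}$ of separable Hilbert spaces, and a Borel family of unitaries $U_h\colon\hh_{s(h)}\to\hh_{r(h)}$ such that $U_{hk}=U_hU_k$. Its \emph{integrated form} $L$ acts on $\int^\oplus_Z\hh_x\,d\nu(x)$ by
\begin{equation}\label{eq:integrated}
(L(f)\xi,\eta)=\int_H f(h)D(h)^{-1/2}(U_h\xi_{s(h)},\eta_{r(h)})\,d(\nu\circ\kappa)(h),\qquad f\in\Bor(H).
\end{equation}
Replacing $\nu$ by an equivalent measure does not change $L$ up to unitary equivalence. The Cauchy--Schwarz inequality gives
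\begin{equation}\label{eq:bound}
\|L(f)\|^2\le\sup_{x\in Z}\kappa^x(|f|)\,\sup_{x\in Z}\kappa_x(|f|).
\end{equation}

For $Z=X$ these are the usual notions. In that case $L$ is a $*$-representation of $\Bor(G)$, and its restriction to $C_c(G)$ extends to a nondegenerate representation of $C^*(G)$. By Renault's disintegration theorem, every nondegenerate representation of $C^*(G)$ on a separable Hilbert space is equivalent to one of this form, see \cite[Proposition~4.2]{ren2} or \cite[Theorem~7.8]{MW1}.

A representation $(\nu,\hh,U)$ of $G$ restricts to a representation of $H$, because $(\nu|_Z)\circ\kappa$ is the restriction of $\nu\circ\lambda$ to the symmetric set $H$. Denote the two integrated forms by $L$ and $L_Z$, and let $p$ be the projection onto the sections that vanish outside $Z$. Then
\begin{equation}\label{eq:compression}
pL(f)p=L_Z(f|_H)\quad\text{for } f\in\Bor(G).
\end{equation}
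Up to a zero summand, every representation of $H$ arises in this way.

\begin{proposition}\label{prop:extension}
Let $L$ be the integrated form of a representation $(\nu,\hh,U)$ of $H$. Then there is a representation of $G$ whose integrated form $\tilde L$ has the property that $L$ is unitarily equivalent to $\tilde L_Z\oplus0$.
\end{proposition}

\begin{proof}
The set $Z_+=\{x\in Z:\kappa^x\ne0\}$ is Borel and $H$-invariant. Thus $\nu\circ\kappa$ is concentrated on the arrows with range and source in $Z_+$, and it does not change if $\nu$ is replaced by $\nu|_{Z_+}$. After removing a zero summand from $L$, we may assume that $\nu$ is concentrated on $Z_+$.

We first extend the measure, by the saturation procedure of \cite[Section~I.3]{ren1}. View $\nu$ as a measure on $X$, choose a finite measure $m$ on $G$ equivalent to $\nu\circ\lambda$, and put $\tilde\nu=s_*m$. By left invariance, a Borel set $N\subset G$ is $(\tilde\nu\circ\lambda)$-null if and only if
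$$
(\lambda^x\times\lambda^x)\{(g,k):g^{-1}k\in N\}=0\quad\text{for }\nu\text{-a.e. }x.
$$
This condition is unchanged when $N$ is replaced by $N^{-1}$, so $\tilde\nu$ is quasi-invariant for $G$. For a Borel set $E\subset Z$ we have
$$
\tilde\nu(E)=0\iff(\nu\circ\kappa)(s^{-1}(E))=0\iff(\nu\circ\kappa)(r^{-1}(E))=0\iff\nu(E)=0.
$$
Here the second step uses quasi-invariance of $\nu$, and the third uses $\nu(Z\setminus Z_+)=0$. Hence $\tilde\nu|_Z$ is equivalent to $\nu$.

Next we extend the unitaries. The set $[Z]=r(s^{-1}(Z))$ is $\sigma$-compact and $G$-invariant, and it carries $\tilde\nu$. A continuous surjection between compact metrizable spaces has a Borel section \cite{FM}. Applying this to countably many compact pieces of $s^{-1}(Z)$, we get a Borel map $t\colon[Z]\to s^{-1}(Z)$ with $r(t(u))=u$. We redefine it on $Z$ so that $t(x)=x$ there. Put $q=s\circ t$ and
$$
\theta(g)=t(r(g))^{-1}\,g\,t(s(g))\quad\text{for } g\in G_{[Z]}.
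$$
Then $\theta\colon G_{[Z]}\to H$ is a Borel homomorphism that is the identity on $H$. Let $\tilde\hh_u=\hh_{q(u)}$ and $\tilde U_g=U_{\theta(g)}$ over $[Z]$, and take the trivial one-dimensional representation over the invariant null set $X\setminus[Z]$. The representation $(\tilde\nu,\tilde\hh,\tilde U)$ of $G$ restricts to $(\tilde\nu|_Z,\hh,U)$, as required.
\end{proof}

Extension by zero embeds $\Bor(H)$ into $\Bor(G)$ as a $*$-subalgebra. So the proposition and \eqref{eq:compression} show in particular that integrated forms are $*$-representations of $\Bor(H)$.

\begin{definition}
Let $\Pi$ be the direct sum of the integrated forms of the representations of $H$, one from each unitary equivalence class. The \emph{operator system of $H$} is the norm closure $\E(H)$ of $\Pi(C_c(H))$. A bounded linear functional $\psi$ on $\E(H)$ is \emph{positive} if it is nonnegative on the positive operators in $\E(H)$, and it is a \emph{state} if in addition $\|\psi\|=1$. We write $\psi(f)$ for $\psi(\Pi(f))$.
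\end{definition}

The space $\E(H)$ is self-adjoint, though not necessarily unital. It depends only on $H$ and $\kappa$, so for \'etale $G$ it depends only on the topological groupoid $H$. If $\kappa$ is a Haar system, then $\E(H)=C^*(H)$ by the disintegration theorem. By Proposition~\ref{prop:extension} and \eqref{eq:compression}, the map $f\mapsto\Pi(f|_H)$ extends to a completely positive contraction
$$
P\colon C^*(G)\to\E(H).
$$
Its range is dense by the Tietze theorem.

Now let $c\colon G\to\R$ be a continuous homomorphism, and let $\sigma^c_t(f)=e^{itc}f$ be the corresponding dynamics. From here on $Z$ is the boundary set
$$
Z=\{x\in X:c\ge0\text{ on }G_x\}=X\setminus r(\{c>0\}).
$$
It is closed. For $x\in Z$ we have $H_x=G_x\cap c^{-1}(0)$. Indeed, $c$ clearly vanishes on $H$. Conversely, if $g\in G_x$ and $c(g)=0$, then $c(k)=c(kg)\ge0$ for all $k\in G_{r(g)}$, so $r(g)\in Z$.

By \cite[Proposition~5.3.19]{BR}, a state $\varphi$ is a ground state if and only if $\varphi(b^*b)=0$ for all elements $b=\int\check F(t)\sigma^c_t(a)\,dt$, where $a\in C^*(G)$, $F\in C_c^\infty(-\infty,0)$, and $\check F$ is the inverse Fourier transform. As observed in \cite{LLN}, for $a\in C_c(G)$ we have $b=(F\circ c)a$. The ground state condition is therefore
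\begin{equation}\label{eq:ground}
\varphi(f^**f)=0\quad\text{for all } f\in C_c(G)\text{ with }\supp f\subset\{c<0\}.
\end{equation}
We call a positive functional on $C^*(G)$ satisfying \eqref{eq:ground} a \emph{ground functional}. The ground functionals of norm at most one form a weak$^*$ compact convex set, which we denote by $Q$.

\begin{lemma}\label{lem:support}
Let $L$ be the integrated form of a representation $(\nu,\hh,U)$ of $G$. Then $(L(\cdot)\xi,\xi)$ is a ground functional if and only if $p\xi=\xi$.
\end{lemma}

\begin{proof}
Put $O=\{c>0\}$. Condition \eqref{eq:ground} says that $\xi$ is orthogonal to the range of $L(f)$ for every $f\in C_c(O)$. These ranges consist of sections vanishing outside $r(O)=X\setminus Z$, so $p\xi=\xi$ is sufficient.

Conversely, assume the orthogonality. Choose square-integrable sections $\zeta^{(n)}$ that are total in every fibre. The locally integrable functions $g\mapsto D(g)^{-1/2}(U_g\zeta^{(n)}_{s(g)},\xi_{r(g)})$ annihilate $C_c(O)$, so they vanish $(\nu\circ\lambda)$-a.e.\ on $O$. Hence $\xi_{r(g)}=0$ for a.e.\ $g\in O$. Since $\lambda^x(O)>0$ for all $x\in r(O)$, it follows that $\xi_x=0$ for $\nu$-a.e.\ $x\in X\setminus Z$.
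\end{proof}

\begin{theorem}\label{thm:ground}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system, and let $c$ be a continuous $\R$-valued $1$-cocycle on $G$ with boundary set $Z$. Then the formula
$$
\varphi_\psi(f)=\psi(f|_{G_Z}),\qquad f\in C_c(G),
$$
defines an affine weak$^*$ homeomorphism $\psi\mapsto\varphi_\psi$ of the state space of $\E(G_Z)$ onto the $\sigma^c$-ground state space of $C^*(G)$. It also defines an affine homeomorphism of the set of positive functionals on $\E(G_Z)$ of norm at most one onto $Q$.
\end{theorem}

\begin{proof}
Let $\psi$ be a positive functional on $\E(H)$. Then $\varphi_\psi=\psi\circ P$ is positive and $\|\varphi_\psi\|\le\|\psi\|$. Suppose $\supp f\subset\{c<0\}$. Then $f$ vanishes on $s^{-1}(Z)$, so
\begin{equation}\label{eq:vanish}
(f^**f)(g)=\int\overline{f(h^{-1})}f(h^{-1}g)\,d\lambda^{r(g)}(h)=0\quad\text{for } g\in H.
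\end{equation}
Thus $\varphi_\psi$ is a ground functional. Since $P$ has dense range, the map $\psi\mapsto\varphi_\psi$ is injective.

Conversely, let $\varphi$ be a ground functional. Disintegrate its GNS-representation $L$, and let $\xi$ be the cyclic vector. By Lemma~\ref{lem:support} we have $p\xi=\xi$, so \eqref{eq:compression} gives
\begin{equation}\label{eq:vector}
\varphi(f)=(L_Z(f|_H)\xi,\xi)\quad\text{for } f\in C_c(G).
\end{equation}
As $L_Z$ is equivalent to a summand of $\Pi$, the vector $\xi$ defines a positive functional $\psi$ on $\E(H)$ with $\varphi_\psi=\varphi$ and $\|\psi\|\le\|\xi\|^2=\|\varphi\|$.

Therefore $\psi\mapsto\varphi_\psi$ is a norm preserving affine bijection between positive functionals and ground functionals. It is weak$^*$ continuous, so it is a homeomorphism on the compact set of positive functionals of norm at most one.
\end{proof}

\begin{corollary}\label{cor:existence}
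There is a $\sigma^c$-ground state on $C^*(G)$ if and only if $\lambda_x(c^{-1}(0))>0$ for some $x\in Z$. In particular, for \'etale $G$ there is one if and only if $Z\ne\emptyset$.
\end{corollary}

\begin{proof}
The condition says that $\kappa_x\ne0$ for some $x\in Z$. If it fails, then $\E(H)=0$ by \eqref{eq:bound}. If $\kappa_x\neq0$, take a unit vector $\xi\in L^2(G_x,\lambda_x)$ supported on $H_x$. By \eqref{eq:regular}, $\rho_x(f)\xi=0$ whenever $f$ vanishes on $s^{-1}(Z)$. Hence $\xi$ defines a ground state.
\end{proof}

When $G$ is \'etale, the answer can be given without reference to representations. Call a complex Radon measure $\omega$ on $H$, not necessarily of finite total variation, \emph{positive definite} if $\int k^**k\,d\omega\ge0$ for all $k\in\Bor(H)$. The restriction of such a measure to $Z$ is positive.

\begin{proposition}\label{prop:measures}
If $G$ is \'etale, then the formula $\varphi(f)=\int_{G_Z}f\,d\omega$ defines a bijection between the $\sigma^c$-ground states $\varphi$ of $C^*(G)$ and the positive definite measures $\omega$ on $G_Z$ with $\omega(Z)=1$.
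\end{proposition}

\begin{proof}
Given a ground state, \eqref{eq:vector} and \eqref{eq:integrated} provide a measure $\omega$ such that $\int k\,d\omega=(L_Z(k)\xi,\xi)$ for $k\in\Bor(H)$. It is positive definite, and $\omega(Z)=\|\xi\|^2=1$. It is unique by the Tietze theorem.

Conversely, given $\omega$, define $\varphi$ on $C_c(G)$ by the stated formula. Let $f\in C_c(G)$. Cover $\supp f\cap s^{-1}(Z)$ by finitely many compact bisections $W_i\subset s^{-1}(Z)$. Choose Borel sets $V_i\subset W_i$ such that the sets $r(V_i)$ partition $\bigcup_ir(W_i)$. The functions $k_i=\un_{V_i^{-1}}*f*\un_Z$ belong to $\Bor(H)$, and
$$
\sum_ik_i^**k_i=\un_Z*f^**\Big(\sum_i\un_{r(V_i)}\Big)*f*\un_Z=(f^**f)|_H.
$$
Hence $\varphi(f^**f)\ge0$. Choosing $h\in C_c(X)$ with $0\le h\le1$ and $h*f=f$, we also get
$$
|\varphi(f)|^2\le\varphi(h^2)\varphi(f^**f)\le\varphi(f^**f).
$$
Since $G$ is \'etale, every $*$-representation of $C_c(G)$ on a pre-Hilbert space is bounded and extends to $C^*(G)$, see for instance \cite[Section~2]{nes2}. So the GNS-construction extends $\varphi$ to a positive functional on $C^*(G)$. Evaluating it on an approximate unit in $C_c(X)$ shows that its norm is $\omega(Z)=1$. It is a ground state by \eqref{eq:vanish}.
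\end{proof}

We turn to Fell bundles, with the conventions of Muhly and Williams \cite{MW2}. Thus a Fell bundle $\B$ over $G$ is separable, upper semicontinuous and saturated. In the definition of a representation of $H$, replace the unitaries by a $*$-functor. This is a family of operators $\pi(b)\colon\hh_{s(h)}\to\hh_{r(h)}$, for $h\in H$ and $b\in\B_h$, that is linear on each fibre and preserves products and adjoints. We require that $h\mapsto\pi(f(h))$ be Borel for each continuous section $f$. The integrated form is given by \eqref{eq:integrated} with $\pi(f(h))$ in place of $f(h)U_h$. Using compactly supported continuous sections over $H$, we obtain as before an operator system $\E(H;\B)$. For $Z=X$, integrated forms define representations of $C^*(G;\B)$, and every nondegenerate representation on a separable space is obtained in this way \cite[Proposition~4.10, Theorem~4.13]{MW2}.

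\begin{theorem}\label{thm:fell}
For every Fell bundle $\B$ over $G$, Theorem~\ref{thm:ground} holds with $C^*(G;\B)$ and $\E(G_Z;\B)$ in place of $C^*(G)$ and $\E(G_Z)$.
\end{theorem}

\begin{proof}
The Tietze theorem holds for sections \cite[Appendix~A]{MW2}, and the arguments for \eqref{eq:compression}, \eqref{eq:ground} and \eqref{eq:vanish} are unchanged. It therefore suffices to adapt Lemma~\ref{lem:support}, for nondegenerate $L$, and Proposition~\ref{prop:extension}. Fix compactly supported continuous sections $f_n$ whose values are dense in every fibre of $\B$.

In the proof of the lemma, test against the sections $hf_n$ with $h\in C_c(O)$. This gives $\pi(\B_g)^*\xi_{r(g)}=0$ for a.e.\ $g\in O$. Since $\B_g\B_g^*$ spans a dense subspace of $\B_{r(g)}$, we get $\pi(\B_x)\xi_x=0$ for a.e.\ $x\notin Z$. Then $\pi(b)^*\xi_x=0$ for all $b$ lying over $G^x$. So $(1-p)\xi$ is orthogonal to the range of every $L(f)$, and hence it is zero.

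In the proof of the proposition, keep $\tilde\nu$, $t$, $q$ and $\theta$. Put
$$
\tilde\hh_u=\B_{t(u)}\otimes_{\B_{q(u)}}\hh_{q(u)}\quad\text{for } u\in[Z],
$$
and $\tilde\hh_u=0$ otherwise. Let $g\in G_{[Z]}$ and $b\in\B_g$. By saturation, the products $de$ with $d\in\B_{t(r(g))}$ and $e\in\B_{\theta(g)}$ span a dense subspace of $\B_{g\,t(s(g))}$. Define $\tilde\pi(b)\colon\tilde\hh_{s(g)}\to\tilde\hh_{r(g)}$ as left multiplication by $b$ followed by the isometry $de\otimes\xi\mapsto d\otimes\pi(e)\xi$. Then
\begin{equation}\label{eq:fell}
(\tilde\pi(b)(b_1\otimes\xi_1),b_2\otimes\xi_2)=(\pi(b_2^*bb_1)\xi_1,\xi_2).
\end{equation}
This shows that $\tilde\pi$ is fibrewise linear and preserves adjoints. Approximating $bb_1$ by sums $\sum_id_ie_i$, we also get
$$
(\tilde\pi(b')\tilde\pi(b)(b_1\otimes\xi_1),b_2\otimes\xi_2)=\lim\sum_i(\pi(b_2^*b'd_i)\pi(e_i)\xi_1,\xi_2)=(\pi(b_2^*b'bb_1)\xi_1,\xi_2),
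$$
so $\tilde\pi$ is multiplicative.

Give $\tilde\hh$ the Borel structure generated by the sections $u\mapsto f_n(t(u))\otimes\xi_{q(u)}$, where $\xi$ is a Borel section of $\hh$. To see that this is legitimate and that $\tilde\pi$ is Borel, apply \eqref{eq:fell}. The argument of $\pi$ there is a continuous function of the triple $(t(r(g)),g,t(s(g)))$. So it suffices to know that $\pi\circ b$ is Borel for every continuous map $b$ from a metrizable space into $\B|_H$. Let $\gamma$ be the underlying map into $H$. The functions $\|b-f_n\circ\gamma\|$ are upper semicontinuous. Hence $b$ is a uniform limit of maps that agree with some $f_n\circ\gamma$ on each set of a countable Borel partition, and the claim follows.

Finally, for $x\in Z$ the space $\tilde\hh_x$ is identified with the closed span of $\pi(\B_x)\hh_x$, and under this identification $\tilde\pi=\pi$ over $H$. The orthogonal complements of these subspaces contribute only a zero summand to $L$.
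\end{proof}

If $G$ and $G_Z$ are \'etale, then $\E(G_Z;\B)=C^*(G_Z;\B|_{G_Z})$, and we recover \cite[Theorem~4.9]{hos}.

\begin{remark}
Every closed reduction is a boundary groupoid, so the generality above is needed. Given a closed set $Z\subset X$, choose a continuous function $d\ge0$ on $X$ with zero set $Z$. Reduce the product of $G$ with the pair groupoid $\N\times\N$ to the open set $(X\times\{1\})\cup((X\setminus Z)\times\N)$, and put $c(g,m,n)=d(r(g))/m-d(s(g))/n$. Then $c(x,n+1,n)<0$ for $x\notin Z$. The boundary set is $Z\times\{1\}$, and the boundary groupoid is $G_Z$.
\end{remark}

\section{Boundary groupoids that define $C^*$-algebras}\label{sec:algebra}

We keep the notation $G$, $c$, $Z$, $H$, $\kappa$ and $Q$ of Section~\ref{sec:ground}, and write $A=C^*(G)$. Limits of measures are taken in the vague topology. Since $\kappa^x\le\lambda^x$, every sequence of measures $\kappa^{x_n}$ has a convergent subsequence.

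\begin{theorem}\label{thm:algebra}
Assume $Z\ne\emptyset$. The following conditions are equivalent:
\begin{enumerate}
\item $\E(G_Z)$ is closed under multiplication, and so is a $C^*$-algebra;
\item $Q$ is affinely homeomorphic to the state space of a unital $C^*$-algebra;
\item whenever $x_n\to x$ in $Z$ and the measures $\kappa^{x_n}$ converge, their limit is either $\kappa^x$ or $0$.
\end{enumerate}
If $G$ is \'etale, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item the $\sigma^c$-ground state space is affinely homeomorphic to the state space of a $C^*$-algebra;
\item $G_Z$ is \'etale.
\end{enumerate}
\end{theorem}

Brown \cite{bro} studied when the compression of a $C^*$-algebra by a closed projection is an algebra, and the equivalence of (1) and (2) is an instance of that theory. The main point here is the comparison with (3) and (5). We include a complete proof.

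The algebra $C_b(X)$ acts on $A$ by multipliers, $(hf)(g)=h(r(g))f(g)$. Let $p\in A^{**}$ be the limit of a sequence $h_n\in C_b(X)$ decreasing to $\un_Z$. In an integrated form it acts as the projection previously denoted by $p$. In $\rho_x$, for $x\in Z$, it acts as multiplication by $\un_H$. We extend functionals on $A$ normally to $A^{**}$. By Lemma~\ref{lem:support}, the ground states are the normal states of $M=pA^{**}p$. Likewise, $Q$ is the normal state space of $M\oplus\C$.

The next lemma combines Kadison's inequality \cite{kad} with an idea from the description of quasi-multipliers by Akemann and Pedersen \cite{AP}.

\begin{lemma}\label{lem:continuity}
Let $\Sigma$ be either $Q$ or the ground state space. Suppose $\Sigma$ is affinely homeomorphic to the state space $S(B)$ of a $C^*$-algebra $B$. Then for every $a\in A$ the function $\varphi\mapsto\varphi(a^*pa)$ is continuous on $\Sigma$.
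\end{lemma}

\begin{proof}
The function is upper semicontinuous, being the infimum of the functions $\varphi\mapsto\varphi(a^*h_na)$. If $a=a_1+ia_2$ with $a_1,a_2$ self-adjoint, then
$$
a^*pa=2a_1pa_1+2a_2pa_2-apa^*,
$$
and the last term defines an upper semicontinuous function before the sign is applied. It therefore suffices to prove lower semicontinuity for self-adjoint $a$.

Let $N$ be $M\oplus\C$ or $M$, so that $\Sigma$ is the normal state space of $N$. The bounded real affine functions on $\Sigma$ are exactly the elements of $N_{sa}$, and similarly for $S(B)$ and $B^{**}$. The homeomorphism thus induces a unital order isomorphism $\Theta\colon N_{sa}\to B^{**}_{sa}$. Kadison's inequality $\Theta(z)^2\le\Theta(z^2)$, applied to both $\Theta$ and $\Theta^{-1}$, shows that $\Theta$ preserves squares. Put $y=\Theta(pap)$. The function $\omega\mapsto\omega(y)$ is continuous on $S(B)$. Since $\varphi(apa)=\varphi((pap)^2)$ on $\Sigma$, we have to show that $\omega\mapsto\omega(y^2)$ is lower semicontinuous.

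For $d\in B+\C1$, the positive functional $\omega(d^*\cdot d)$ on $B$ and its norm $\omega(d^*d)$ both depend continuously on $\omega\in S(B)$. It follows that $\omega\mapsto\omega(d^*yd)$ is continuous. At points where $\omega(d^*d)>0$ this is seen by normalizing, and at the other points it holds because $y$ is bounded. For $b\in B_{sa}$ we have
$$
by+yb=(1+b)y(1+b)-y-byb,
$$
so $\omega\mapsto\omega(by+yb-b^2)$ is continuous. By the Kaplansky density theorem, $\inf_b\omega((y-b)^2)=0$. In other words,
$$
\omega(y^2)=\sup_{b\in B_{sa}}\omega(by+yb-b^2),
$$
which is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
(1)$\Rightarrow$(2). By Theorem~\ref{thm:ground}, $Q$ is affinely homeomorphic to the state space of the $C^*$-algebra obtained by adjoining a new unit to $\E(H)$.

\smallskip

(2)$\Rightarrow$(3). We may work with $\kappa_x$ instead of $\kappa^x$. Let $x_n\to x$ in $Z$ and $\kappa_{x_n}\to m$. The measure $m$ is supported on $H$, and $m\le\lim\lambda_{x_n}=\lambda_x$. Thus $m=w\lambda_x$ with $0\le w\le\un_H$, and in particular $m\le\kappa_x$. Suppose that $m\ne0$ and $m\ne\kappa_x$. Choose $k_0\in\supp m$ and $g_0\in\supp(\kappa_x-m)$. Then choose nonnegative $\xi,f\in C_c(G)$ such that $\xi(k_0)>0$, $f(g_0k_0^{-1})>0$ and $\sup_y\lambda_y(\xi^2)\le1$.

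Let $\varphi_n$ be the vector functional of $\un_H\xi$ in $\rho_{x_n}$, and let $\varphi$ be that of $w\xi$ in $\rho_x$. They all belong to $Q$. For $a\in C_c(G)$,
$$
\varphi_n(a)=\iint a(gk^{-1})\xi(g)\xi(k)\,d\kappa_{x_n}(g)\,d\kappa_{x_n}(k)\longrightarrow\iint a(gk^{-1})\xi(g)\xi(k)\,dm(g)\,dm(k)=\varphi(a).
$$
Indeed, the integrand extends from the closed set $\{s(g)=s(k)\}$ to a function in $C_c(G\times G)$, and the product measures converge. So $\varphi_n\to\varphi$ in $Q$. Put $F(g)=\int f(gk^{-1})\xi(k)\,dm(k)$ for $g\in G_x$. The same argument for triple products gives
$$
\varphi_n(f^*pf)=\int\Big(\int f(gk^{-1})\xi(k)\,d\kappa_{x_n}(k)\Big)^2d\kappa_{x_n}(g)\longrightarrow\int F^2\,dm.
$$
On the other hand, $\varphi(f^*pf)=\|p\rho_x(f)(w\xi)\|^2=\int F^2\,d\kappa_x$. By Lemma~\ref{lem:continuity} we get $\int F^2\,d(\kappa_x-m)=0$. This is impossible, since $F$ is continuous and $F(g_0)>0$.

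\smallskip

(3)$\Rightarrow$(1). Let $f_1,f_2\in C_c(H)$ and $F=f_1*f_2$. We must show that $\Pi(F)\in\E(H)$. The function $F$ vanishes outside a compact set $C\subset H$. Choose $e\in C_c(H)$ with $0\le e\le1$ and $e=1$ on an open set $V\supset C$. For $\eps>0$ put
$$
Z_\eps=\{x\in Z:\kappa^x(e)\ge\eps\}.
$$
This set is closed by upper semicontinuity. Along a sequence in $Z_\eps$ the measures $\kappa^x$ cannot tend to zero. So by (3) and compactness, $x\mapsto\kappa^x$ is continuous on $Z_\eps$. Extending $(h,g)\mapsto f_1(h)f_2(h^{-1}g)$ to a function in $C_c(H\times H)$, we deduce that the restriction of $F$ to the closed set $T=H\cap r^{-1}(Z_\eps)$ is continuous.

By the Tietze theorem there is $F'\in C_c(H)$ supported in $V$ such that $F'=F$ on $T$ and $\|F'\|_\infty\le\|F\|_\infty$. The function $|F-F'|$ vanishes on $T$ and is at most $2\|F\|_\infty e$. Hence $\kappa^x(|F-F'|)\le2\|F\|_\infty\eps$ for all $x\in Z$, and \eqref{eq:bound} gives
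$$
\|\Pi(F)-\Pi(F')\|^2\le4\eps\|F\|_\infty^2\sup_x\kappa_x(e).
$$
Letting $\eps\to0$ proves (1).

\smallskip

Now let $G$ be \'etale. Then (5) implies (1), since in that case $\E(H)=C^*(H)$. Also (1) implies (4) by Theorem~\ref{thm:ground}. Assume (4). The vector states $\varphi_x(f)=(\rho_x(f)\delta_x,\delta_x)=f(x)$, for $x\in Z$, are ground states and depend continuously on $x$. By Lemma~\ref{lem:continuity}, for every $f\in C_c(G)$ the function
$$
x\mapsto\varphi_x(f^*pf)=\sum_{g\in H_x}|f(g)|^2
$$
is continuous on $Z$. Let $W\subset G$ be an open bisection and $g\in W\cap H$. Take $f\in C_c(W)$ with $f(g)\ne0$. The set where the above function is positive is a neighborhood of $s(g)$ in $Z$, and it is contained in $s(W\cap H)$. Thus $s$ maps $W\cap H$ homeomorphically onto an open subset of $Z$, and $H$ is \'etale.
\end{proof}

\begin{example}\label{ex:gas}
Let $X=\{0,1\}^{\Z^d}$, and let $G$ be the \'etale equivalence relation of differing at finitely many sites. Then $C^*(G)=\bigotimes_{\Z^d}\operatorname{Mat}_2(\C)$. Fix an even summable function $J\colon\Z^d\setminus\{0\}\to(0,\infty)$, and put
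$$
c(x,y)=\sum_{\{i,j\}}J(i-j)(x_ix_j-y_iy_j),
$$
the sum being over pairs of distinct sites. This continuous cocycle defines the dynamics of a lattice gas in which any two particles repel each other.

If a configuration has at least two particles, removing one lowers the energy. If it has at most one, no finite change lowers the energy. So $Z$ consists of the vacuum $0$ and the one-particle configurations, and it is the one-point compactification of $\Z^d$. As a set $H=Z\times Z$. An arrow $(x,y)\in H$ with $x\ne y$ is isolated in $H$, because the nearby arrows of $G$ are obtained by adding the same distant particles to both $x$ and $y$. Since $0$ is not isolated in $Z$, the groupoid $H$ is not \'etale.

Every representation of $H$ is a multiple of the standard one on $\ell^2(Z)$, and $C_c(H)$ is spanned by $C(Z)$ and the off-diagonal matrix units. Hence
$$
\E(H)=\C1+\{T\in\mathcal K(\ell^2(Z)):(T\delta_0,\delta_0)=0\}.
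$$
The ground states are given by the density matrices on $\ell^2(Z)$, with a compact topology in which a particle escaping to infinity converges to the vacuum. By Theorem~\ref{thm:algebra}, this convex set is not affinely homeomorphic to the state space of a $C^*$-algebra. This contrasts with the generalized gauge actions on UHF algebras studied in \cite{tho}.
\end{example}

\begin{remark}
Two new phenomena occur when $G$ is not \'etale. First, $Z\ne\emptyset$ no longer guarantees a ground state. For the pair groupoid $\R\times\R$ with Lebesgue measure and $c(y,y')=y^2-y'^2$ we have $Z=\{0\}$, and there are no ground states by Corollary~\ref{cor:existence}.

Second, the limit $0$ in (3) does occur. Consider the bundle $[0,1]\times\R\times\R$ of pair groupoids, the set $Z=(\{0\}\times[0,1])\cup\{(t,y):0\le y\le t\le1\}$, and the cocycle
$$
c(t,y,y')=\operatorname{dist}((t,y),Z)-\operatorname{dist}((t,y'),Z).
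$$
Its boundary set is $Z$, and (3) holds. However, $\kappa^{(t,0)}\to0\ne\kappa^{(0,0)}$ as $t\downarrow0$.
\end{remark}

\section{Fabulous states at zero and positive temperature}\label{sec:fabulous}

Let $K\subset\kab\subset\C$ be a number field and its maximal abelian extension, and let $F=H_+(K)$ be the narrow Hilbert class field. Denote by $\OO$ the ring of integers, by $\hat\OO$ its profinite completion, and by $K_+^*$ and $\OO_+^*$ the groups of totally positive elements and units. Put
$$
Y=\hat\OO/\overline{\OO_+^*},\qquad G=\{(\gamma,y)\in(K_+^*/\OO_+^*)\times Y:\gamma y\in Y\},\qquad\gal=\hat\OO^*/\overline{\OO_+^*}.
$$
We use the following facts from \cite{LNT} and \cite[Sections~2 and~3]{LLN}. The Hecke $C^*$-algebra of the orientation preserving affine groups of $K$ and $\OO$ is isomorphic to $C^*(G)$. Its dynamics is given by $c(\gamma,y)=\log N(\gamma)$, where $N$ is the absolute norm. The Artin map identifies $\gal$ with $\operatorname{Gal}(\kab/F)$, and $\gal$ acts by the symmetries $\tau_u(a)(\gamma,y)=a(\gamma,u^{-1}y)$.

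Let $\LL$ be the space of locally constant compactly supported functions $G\to\kab$. The arithmetic subalgebra of \cite{LLN}, which is a corner of the one constructed by Yalkinoglu \cite{yal}, is in this picture
$$
\A=\{a\in\LL:a(\gamma,uy)=u(a(\gamma,y))\text{ for all }u\in\gal\}.
$$
A state $\varphi$ is \emph{fabulous} if $\varphi(\A)$ generates $\kab$ as a $K$-algebra and
\begin{equation}\label{eq:fab}
\varphi(\tau_u(a))=u^{-1}(\varphi(a))\quad\text{for all } a\in\A\text{ and } u\in\gal.
\end{equation}

\begin{proposition}\label{prop:fab}
A state $\varphi$ on $C^*(G)$ is fabulous if and only if
\begin{enumerate}
\item[(i)] $\varphi(\un_V)\in F$ for every compact open set $V\subset G$;
\item[(ii)] $\varphi\circ\tau_u\ne\varphi$ for every $u\in\gal\setminus\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $a\mapsto u\circ\tau_u(a)$ define a semilinear action of $\gal$ on $\LL$ with open stabilizers, and its fixed points form $\A$. By Galois descent, $\A$ spans $\LL$ over $\kab$. For $a\in\A$ we have $\tau_u(a)=u^{-1}\circ a$. So \eqref{eq:fab}, together with the inclusion $\varphi(\A)\subset\kab$, says that
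$$
\varphi(a)\in\kab\quad\text{and}\quad\varphi(u\circ a)=u(\varphi(a))\quad\text{for all } u\in\gal
$$
whenever $a\in\A$. By semilinearity this holds on $\A$ if and only if it holds on $\LL$, and so if and only if it holds for the functions $\un_V$. For these it is condition (i).

Assume (i). The $K$-algebra generated by $\varphi(\A)$ is a field between $F$ and $\kab$, since $F1\subset\A$. By \eqref{eq:fab}, an element $u\in\gal$ fixes this field pointwise exactly when $\varphi\circ\tau_u=\varphi$ on $\A$. As $\A$ spans a dense subspace of $C^*(G)$, this means that $\varphi\circ\tau_u=\varphi$. By Galois theory, the field is $\kab$ if and only if (ii) holds.
\end{proof}

We apply this first at zero temperature. By \cite[Proposition~2.4, Corollary~2.6]{LLN}, the boundary set is a finite union of free $\gal$-orbits. The boundary groupoid is an equivalence relation, and each of its classes meets each $\gal$-orbit at most once. Given a class $\{y_1,\dots,y_k\}$, let $g_{ij}$ be the arrow from $y_j$ to $y_i$. Every $k\times k$ density matrix $\varrho$ defines a ground state
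$$
\varphi_\varrho(a)=\sum_{i,j}\varrho_{ji}\,a(g_{ij}).
$$
By \cite[Theorem~2.7]{LLN} and its proof, the extremal ground states are those with $\varrho$ of rank one, and the extremal KMS$_\infty$-states are those with $\varrho=k^{-1}1$. The states shown to be fabulous in \cite[Theorem~3.3]{LLN} correspond to the diagonal matrices of rank one.

\begin{corollary}\label{cor:fab}
The state $\varphi_\varrho$ is fabulous if and only if all entries of $\varrho$ lie in $H_+(K)$. In particular, every extremal KMS$_\infty$-state is fabulous.
\end{corollary}

\begin{proof}
The arrows $g_{ij}$ can be separated by compact open sets, so (i) says that the entries lie in $F$. Condition (ii) always holds, because every $u\ne1$ moves $\{y_1,\dots,y_k\}$ to a disjoint set.
\end{proof}

At finite $\beta>1$ the values of KMS-states involve $L$-functions. Nevertheless, at integer points these values can be made to cancel. The states constructed below are not claimed to be extremal.

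\begin{theorem}\label{thm:temp}
Let $\beta\in(0,\infty]$. There exists a fabulous KMS$_\beta$-state on $C^*(G)$ if and only if $\beta\in\{2,3,4,\dots\}\cup\{\infty\}$.
\end{theorem}

\begin{proof}
The case $\beta=\infty$ is covered by Corollary~\ref{cor:fab}, so let $\beta<\infty$.

Suppose $\varphi$ is a fabulous KMS$_\beta$-state. For totally positive $a\in\OO$, the KMS condition gives $\varphi(\un_{aY})=N(a)^{-\beta}$, and this number lies in $F$ by (i). Let $\ell$ be one of the infinitely many rational primes that split completely in $F$. A prime of $K$ above $\ell$ has norm $\ell$ and splits completely in $F$, so it has a totally positive generator. Hence $\ell^{-\beta}\in F$.

The six exponentials theorem \cite[Chapter~II]{lang} states that if $x_1,x_2$ and $y_1,y_2,y_3$ are two $\Q$-linearly independent families of complex numbers, then some $e^{x_iy_j}$ is transcendental. Applied to $1,\beta$ and the logarithms of three such primes, it shows that $\beta\in\Q$. Since $\ell$ is unramified in $F$, the valuation of $\ell^{-\beta}$ at a prime above $\ell$ is $-\beta$. Thus $\beta$ is an integer. Finally, the KMS$_1$-state is unique \cite[Theorem~2.5]{LNT}, so it is $\gal$-invariant and violates (ii). Hence $\beta\ge2$.

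\smallskip

Conversely, let $\beta\ge2$ be an integer. Let $I$ be the group of finite ideles, with norm $|\cdot|$ and with the Haar measure $dx$ that gives $\hat\OO^*$ mass one. The group $C=I/\overline{K_+^*}$ is profinite and contains $\gal$ as an open subgroup. It has countably many characters $\chi$, all of finite order. For a finite place $v$ with uniformizer $\pi_v$ and residue field of order $q_v$, put $z_v(\chi)=\chi_v(\pi_v)q_v^{-\beta}$ if the local component $\chi_v$ is unramified, and $z_v(\chi)=0$ otherwise. The product $L(\chi)=\prod_v(1-z_v(\chi))^{-1}$ converges absolutely and is nonzero. Define a finite complex measure on $\hat\OO$, concentrated on $I\cap\hat\OO$, by
$$
dm_\chi(x)=L(\chi)^{-1}\chi(x)|x|^\beta\,dx.
$$
It is $\overline{\OO_+^*}$-invariant, and it satisfies
\begin{equation}\label{eq:scaling}
m_\chi(aE)=N(a)^{-\beta}m_\chi(E)\quad\text{for } a\in K_+^*\text{ and Borel sets } E,\,aE\subset\hat\OO.
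\end{equation}

Call $E=\prod_vE_v$ a \emph{box} if each $E_v$ is a coset of a nonzero ideal of $\OO_v$ and $E_v=\OO_v$ for almost all $v$. For a box,
$$
m_\chi(E)=\prod_v\Big((1-z_v(\chi))\int_{E_v\setminus\{0\}}\chi_v(x)|x|_v^\beta\,d_vx\Big).
$$
If $E_v=\pi_v^n\OO_v$, the factor at $v$ is $z_v(\chi)^n$ when $\chi_v$ is unramified and $0$ otherwise. In particular, almost all factors equal $1$. If $0\notin E_v$, the integral is a finite rational linear combination of values of $\chi_v$, with coefficients depending only on $E_v$, $\beta$ and $\ker\chi_v$. Since $q_v^{-\beta}\in\Q$, it follows that $m_\chi(E)$ is algebraic and
\begin{equation}\label{eq:equivariance}
\iota(m_\chi(E))=m_{\iota\circ\chi}(E)\quad\text{for all }\iota\in\operatorname{Gal}(\bar\Q/\Q).
\end{equation}

Let $\Xi$ be the set of characters of $C$ that are nontrivial on $\gal$. Choose positive rational numbers $\eps_\chi$, $\chi\in\Xi$, that are constant on the finite $\operatorname{Gal}(\bar\Q/\Q)$-orbits and satisfy $\sum_\chi\eps_\chi|L(1)/L(\chi)|<1$. Put
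$$
m=m_1+\sum_{\chi\in\Xi}\eps_\chi m_\chi=\Phi\,m_1,\qquad\text{where}\quad\Phi=1+\sum_{\chi\in\Xi}\eps_\chi\frac{L(1)}{L(\chi)}\,\chi.
$$
The continuous function $\Phi$ on $C$ is real, since $\eps_{\bar\chi}=\eps_\chi$, and hence positive. We have $m_1(\hat\OO)=1$ and $m_\chi(\hat\OO)=0$ for $\chi\in\Xi$, so $m$ is a probability measure. Let $\mu$ be its image in $Y$. By \eqref{eq:scaling} and \cite[Theorem~1.1]{LLN}, the formula $\varphi(f)=\int_Yf|_Y\,d\mu$ defines a KMS$_\beta$-state. It remains to check (i) and (ii).

A box $E$ is invariant under an open subgroup of $\hat\OO^*$, and $m_\chi(E)=0$ unless $\chi$ is trivial on that subgroup. Only finitely many characters are. So $m(E)$ is a finite sum, and it is rational by \eqref{eq:equivariance}. Every compact open subset of $\hat\OO$ is a finite disjoint union of boxes. Hence $\varphi(\un_V)=\mu(V\cap Y)$ is rational, which proves (i).

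Suppose $u\in\gal$ fixes $\varphi$. Then it fixes $m$, because $m$ is $\overline{\OO_+^*}$-invariant. The measure $m_1$ is $\hat\OO^*$-invariant and has full support in $I\cap\hat\OO$, and this set maps onto $C$. Therefore $\Phi$ is invariant under translation by $u$. Comparing Fourier coefficients gives $\chi(u)=1$ for all $\chi\in\Xi$. The other characters of $C$ are trivial on $\gal$, so $u=1$. This proves (ii).
\end{proof}

\end{document}
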